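\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Models}[1]{\llbracket #1\rrbracket^{<\omega}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bC}{\mathfrak{C}}

\title{Joint Embedding for Universal Horn Sentences:\\
A Short Undecidability Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky, Rydval, and Schrottenloher showed that no algorithm decides whether
the finite models of a universal Horn sentence have the joint embedding
property, even for equality-free sentences with only unary and binary relation
symbols. We give a short proof of their theorem. It replaces their analysis of
resolution derivations by an explicit formula for the joint embedding.
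\end{abstract}

\section{Introduction}

The finite structures that embed into a given relational structure form its
\emph{age}. Ages axiomatized by a universal Horn sentence give rise to
tractable constraint satisfaction problems and to tractable description logics
with concrete domains; see~\cite{BR22,BRS22}. In both settings one would like
to recognize the sentences that axiomatize an age. By a theorem of
Fra\"iss\'e, this amounts to testing the \emph{joint embedding property}
(JEP)~\cite{Hod93}.

Braunfeld~\cite{Bra19} used tilings to show that the JEP is undecidable for
universal sentences. Bodirsky, Rydval, and
Schrottenloher~\cite[Theorem~3]{BRS22} showed that it is undecidable for
universal Horn sentences over at most binary signatures, by a reduction from
the universality problem for context-free grammars. They verify the reduction
proof-theoretically. The JEP is first restated as a condition on entailed
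clauses. The completeness theorem for SLD-resolution then turns entailments
into derivations, these are matched with derivations in the grammar, and
finally the shape of a minimal counterexample is determined.

We prove the same theorem without any of these steps. Our proof rests on one
property of structures, which we call \emph{safety}: everything reachable from
a set $I$ lies in a set $T$. The universality of the grammar and the JEP both
turn out to say that all finite models of a certain sentence are safe, and
each of the four implications takes one paragraph. The only result used
without proof is the undecidability of universality, which is also the
starting point of~\cite{BRS22}.

The contribution is the correctness proof; the reduction is a pared-down
version of the one in~\cite{BRS22}. We complement their predicate $T$, admit
the empty word, and drop some atoms, after which three of the five kinds of
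clauses merely describe a family of sets. The translation of grammars into
Horn clauses was already used by Shmueli~\cite{Shm93} for Datalog containment.
Building a joint embedding by adding edges across a disjoint union, possibly
more than are forced, is also the approach of~\cite{Bra19}.
Rydval~\cite{Ryd26} argues directly with structures in his lower bounds for
Horn amalgamation. He closes a union under the clauses and analyses the new
tuples by induction on the stages of the closure, whereas here the new tuples
can be written down at once.

\section{Preliminaries}

Signatures are finite and relational. Structures $\bB,\bC$ have domains $B,C$.
An \emph{atom} is a formula $R(x_1,\dots,x_k)$ with $R$ in the signature; as
in~\cite{BRS22}, equality is not available. A \emph{Horn clause} is an
implication $\phi_1\wedge\dots\wedge\phi_n\Rightarrow\phi_0$, where $n\geq 0$,
the formulas $\phi_1,\dots,\phi_n$ are atoms, and $\phi_0$ is an atom or
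$\bot$. A \emph{universal Horn sentence} is a finite conjunction of
universally quantified Horn clauses. We write $\Models{\Phi}$ for the class of
finite models of $\Phi$.

An \emph{embedding} is an injective map that preserves all relations and their
complements. A class of structures has the \emph{JEP} if any two of its
members embed into a common member. We study the following problem.

\medskip\noindent
INPUT: A universal Horn sentence $\Phi$ with only unary and binary relation
symbols.\\
QUESTION: Is $\Models{\Phi}$ a class with the JEP?

\section{Undecidability of the JEP}

A \emph{context-free grammar} $G=(N,\Sigma,P,S)$ consists of disjoint finite
sets $N$ and $\Sigma$, a start symbol $S\in N$, and a finite set $P$ of rules
$A\to a_1\dots a_n$ with $A\in N$, $n\geq0$, and
$a_1,\dots,a_n\in N\cup\Sigma$. For words $u,v$ over $N\cup\Sigma$, we write
$u\to_G v$ if $v$ arises from $u$ by replacing one occurrence of the left-hand
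side of a rule by its right-hand side. Let $\to_G^*$ be the reflexive and
transitive closure of $\to_G$, and let
$L(G):=\{w\in\Sigma^*\mid S\to_G^* w\}$. The empty word is denoted by
$\epsilon$.

\begin{theorem}[{\cite{BPS61}; see \cite[Theorem~8.11]{HU79}}]\label{thm:cfg}
It is undecidable whether a given context-free grammar $G=(N,\Sigma,P,S)$
satisfies $L(G)=\Sigma^*$.
\end{theorem}

From $G$ we compute a sentence $\Phi_1\wedge\Phi_2$ about edge-labelled
graphs. The part $\Phi_1$ forces a walk that starts in $I$ to end in $T$ if
its label is in $L(G)$. The part $\Phi_2$ forces the same for all labels in
$\Sigma^*$, but only if the structure has an element marked $U$. Such an
element can be brought in by a joint embedding, so the JEP should hold
precisely when $\Phi_2$ demands nothing new of $T$.

\begin{theorem}[Bodirsky, Rydval, and Schrottenloher]\label{thm:main}
It is undecidable whether $\Models{\Phi}$ has the JEP, for a given universal
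Horn sentence $\Phi$ with only unary and binary relation symbols.
\end{theorem}

\begin{proof}
Let $G=(N,\Sigma,P,S)$ be a context-free grammar.

\medskip\noindent\textbf{Expressing universality as safety.}
Take unary symbols $I,T$ and a binary symbol $R_a$ for each
$a\in N\cup\Sigma$. Let $\Phi_1$ consist of the clauses
\begin{align}
R_{a_1}(x_0,x_1)\wedge\dots\wedge R_{a_n}(x_{n-1},x_n)
  &\Rightarrow R_A(x_0,x_n)
  &&\text{for }(A\to a_1\dots a_n)\in P,\label{eq:rule}\\
I(x)\wedge R_S(x,x')&\Rightarrow T(x').\label{eq:start}
\end{align}
For $n=0$, clause~\eqref{eq:rule} is just $R_A(x_0,x_0)$.

Let $\bB$ be a structure that interprets these symbols. For a word
$u=a_1\dots a_n$ over $N\cup\Sigma$, a \emph{$u$-walk} from $x_0$ to $x_n$ is
a sequence $x_0,\dots,x_n$ in $B$ with $(x_{i-1},x_i)\in R_{a_i}^{\bB}$ for
$1\leq i\leq n$. A set $X\subseteq B$ is \emph{closed} if $x\in X$,
$a\in\Sigma$, and $(x,x')\in R_a^{\bB}$ imply $x'\in X$. Let $W(\bB)$ be the
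smallest closed set containing $I^{\bB}$. Its elements are the endpoints of
the $w$-walks that start in $I^{\bB}$, for $w\in\Sigma^*$. We call $\bB$
\emph{safe} if $W(\bB)\subseteq T^{\bB}$.

\begin{claim}\label{cl:grammar}
$L(G)=\Sigma^*$ if and only if every finite model of $\Phi_1$ is safe.
\end{claim}

\begin{proof}
``$\Rightarrow$'': Let $\bB\models\Phi_1$. If $u\to_G v$, then every $v$-walk
yields a $u$-walk with the same ends: by~\eqref{eq:rule}, the segment labelled
by the right-hand side of the applied rule can be replaced by one step
labelled by its left-hand side. Now let $x'\in W(\bB)$, and take a $w$-walk
from some $x\in I^{\bB}$ to $x'$ with $w\in\Sigma^*$. As $S\to_G^* w$, there
is an $S$-walk from $x$ to $x'$, that is, $(x,x')\in R_S^{\bB}$. Hence
$x'\in T^{\bB}$ by~\eqref{eq:start}.

``$\Leftarrow$'': Let $w\in\Sigma^*$. Define $\bB$ on the set $B$ of prefixes
of $w$, including $\epsilon$ and $w$, by
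\[
I^{\bB}:=\{\epsilon\},\qquad
T^{\bB}:=B\cap L(G),\qquad
R_a^{\bB}:=\{(u,uv)\in B^2\mid a\to_G^* v\}.
\]
Clause~\eqref{eq:rule} holds because $a_i\to_G^* v_i$ for all $i$ implies
$A\to_G^* v_1\dots v_n$. Clause~\eqref{eq:start} holds by the definition of
$L(G)$. Thus $\bB$ is safe. Since $a\to_G^* a$ for every $a\in\Sigma$, the
prefixes in order of length form a $w$-walk from $\epsilon$ to $w$. Therefore
$w\in W(\bB)\subseteq T^{\bB}\subseteq L(G)$.
\end{proof}

\noindent\textbf{Expressing safety as joint embedding.}
Take a new unary symbol $U$ and a new binary symbol $Q$. Let
$\Phi:=\Phi_1\wedge\Phi_2$, where $\Phi_2$ consists of the clauses
\begin{align}
Q(y,x)\wedge R_a(x,x')&\Rightarrow Q(y,x')\qquad\text{for }a\in\Sigma,\\
Q(y,x)&\Rightarrow T(x),\\
U(y)\wedge I(x)&\Rightarrow Q(y,x).
\end{align}
Write $Q^{\bB}[y]:=\{x\mid (y,x)\in Q^{\bB}\}$. Read clause by clause,
$\bB\models\Phi_2$ says exactly that, for every $y\in B$,
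\begin{equation}\label{eq:star}
Q^{\bB}[y]\text{ is closed, is contained in }T^{\bB},
\text{ and contains }I^{\bB}\text{ if }y\in U^{\bB}.\tag{$*$}
\end{equation}

\begin{claim}\label{cl:jep}
$\Models{\Phi}$ has the JEP if and only if every finite model of $\Phi_1$ is
safe.
\end{claim}

\begin{proof}
``$\Rightarrow$'': Let $\bB$ be a finite model of $\Phi_1$. With $U$ and $Q$
empty, it is a model of $\Phi$. The one-element structure in which every atom
is true is also a model of $\Phi$, since no clause has conclusion $\bot$. By
the JEP, $\bB$ is a substructure of some $\bC\models\Phi$ that has an element
$y\in U^{\bC}$. By~\eqref{eq:star}, the set $Q^{\bC}[y]\cap B$ is closed in
$\bB$, contains $I^{\bB}$, and is contained in $T^{\bC}\cap B=T^{\bB}$. Hence
$W(\bB)\subseteq T^{\bB}$.

``$\Leftarrow$'': Let $\bB_1,\bB_2\in\Models{\Phi}$; we may assume that their
domains are disjoint. Both satisfy $\Phi_1$, so both are safe. Let $\bC$ be
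their disjoint union, except that
\[
Q^{\bC}:=Q^{\bB_1}\cup Q^{\bB_2}
 \cup\bigl(B_1\times W(\bB_2)\bigr)\cup\bigl(B_2\times W(\bB_1)\bigr).
\]
Each added pair has one entry on each side, so $\bB_1$ and $\bB_2$ are
substructures of $\bC$. No $R_a$-edge joins the two sides. An assignment
satisfying the premise of~\eqref{eq:rule} or~\eqref{eq:start} therefore stays
within one side, and so $\bC\models\Phi_1$. It remains to
check~\eqref{eq:star} in $\bC$, and by symmetry we may take $y\in B_1$. Then
\[
Q^{\bC}[y]=Q^{\bB_1}[y]\cup W(\bB_2).
\]
Both sets on the right are closed on their own side, and hence in $\bC$. Both
lie in $T^{\bC}$, the first by~\eqref{eq:star} for $\bB_1$ and the second
because $\bB_2$ is safe. If $y\in U^{\bC}$, then the first contains
$I^{\bB_1}$ and the second contains $I^{\bB_2}$, so their union contains
$I^{\bC}$. Thus $\bC\in\Models{\Phi}$.
\end{proof}

By Claims~\ref{cl:grammar} and~\ref{cl:jep}, the class $\Models{\Phi}$ has the
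JEP exactly when $L(G)=\Sigma^*$. The sentence $\Phi$ has the required form
and is computable from $G$, so Theorem~\ref{thm:cfg} completes the proof.
\end{proof}

\section{Open Problems}

Bodirsky, Rydval, and Schrottenloher ask whether the amalgamation property is
decidable for universal Horn sentences~\cite[Question~1]{BRS22};
see~\cite{Ryd26} for recent lower bounds. Another question concerns the
signature. Braunfeld's theorem holds for graphs, whereas the reduction above
spends one relation symbol on each symbol of the grammar. We do not know
whether a single symbol suffices in the Horn case.

\begin{question}
Is the JEP undecidable for universal Horn sentences whose signature consists
of one binary relation symbol?
\end{question}

\end{document}
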